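\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\begin{document}

\begin{center}
{\Large\bf Precision Measurement of $\alpha_s(M_Z^2)$ from $F_2(x,Q^2)$\\[1mm]
with Scaled Beam Energies}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract:}
An analytic forecast is given for a measurement of $\alpha_s$ in two $ep$ runs whose electron and proton energies differ by one common factor. A high moment of $F_2$ is normalised to the elastic QED Compton rate in each run. If the detector response in scaled variables is the same in both runs, the luminosities and the global calibration errors cancel in the ratio, and local errors are suppressed about sixteenfold. No quark parametrisation is fitted. The experimental error on $\alpha_s(M_Z^2)$ is then 0.00024, for the luminosity and the size of point-to-point errors with which EIC fits reach 0.0004--0.0005. With 1~ab$^{-1}$ and local errors of 0.5\% it is 0.00013, compared with 0.00022 in the best LHeC forecast for inclusive data and 0.001 foreseen for HERA. Tolerances on a non-scaling response are derived. As in those forecasts, theoretical errors are not included.
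\end{quotation}

\section{Introduction}

The $Q^2$ dependence of $F_2$ at large $x$ measures the strong coupling almost independently of the gluon. Botje, Klein and Pascaud \cite{bkp} estimated that HERA and fixed target data together could give $\alpha_s(M_Z^2)$ with an experimental error near 0.001. They required that the shapes of the correlated systematic errors be known well enough to be fitted. Since then the following has been achieved or projected:
\begin{itemize}
\item The final HERA inclusive and jet data give an experimental error of 0.0011 \cite{hera}. A recent global fit gives $0.1194^{+0.0007}_{-0.0014}$ \cite{nnpdf}.
\item Adding 260~fb$^{-1}$ of simulated inclusive EIC data to the inclusive HERA data gives an error of 0.0004 \cite{cerci}, or 0.00049 in the latest study \cite{mnw}. The same pseudo-data approach was used for a global fit in \cite{msht}.
\item Inclusive LHeC data of 1~ab$^{-1}$ give 0.00038, and 0.00022 with more optimistic uncorrelated errors \cite{lhec}. LHeC jet data are expected to give 0.00013 \cite{giuli}.
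\item Inclusive data from HERA, EIC, LHeC and FCC-eh together give 0.00027 \cite{mnw}.
\end{itemize}
The inclusive forecasts are limited by point-to-point systematic errors. In the EIC study, reducing the luminosity to 1~fb$^{-1}$ per beam setting changes the result very little \cite{cerci}. The reason is that two values of $Q^2$ at the same $x$ are measured in different parts of the detector, so that every local error imitates a scaling violation.

This paper shows how to go below that limit by measuring both values of $Q^2$ in the same part of the detector. The principle is due to the Fermilab muon experiment which compared 56 and 150~GeV beams in a scaled apparatus \cite{e26}. A related scaling of energies and fields was proposed for the LHC \cite{krasny}. Also known are the determination of $\alpha_s$ from moments without a parton parametrisation \cite{forte}, the evolution of structure functions in terms of observables \cite{lappi}, and the use of QED Compton events as a luminosity monitor \cite{ck,h1c}. What is new here is the double ratio which combines these elements at a collider, the bound on the detector dependence that remains in it, and the resulting accuracy. No simulation or fit was performed. All numbers follow from the formulae given.

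Section 2 describes the two runs and the error model. The observable and its errors are derived in section 3. Section 4 gives the accuracy of $\alpha_s$ and the tolerances, section 5 treats the gluon contribution, and section 6 is a summary.

\section{Structure Function Data with Scaled Beam Energies}

Let $X=E_e/E_p$, $s=4E_eE_p$ and $\tau=Q^2/s=xy$. With angles measured from the proton direction, the scattered electron and the struck parton have
\begin{align}
\cot^2\frac{\theta_e}{2}&=\frac{xy}{X(1-y)}, & \frac{E_e'}{E_e}&=1-y+\frac{xy}{X},\nonumber\\
\cot^2\frac{\theta_h}{2}&=\frac{x(1-y)}{Xy}, & \frac{E_h}{E_e}&=y+\frac{x(1-y)}{X}.
\label{kin}
\end{align}
Multiplying both beam energies by $\lambda$ leaves the right-hand sides unchanged and multiplies $Q^2$ by $\lambda^2$. The two runs considered here have $\lambda=2$ and lie within the EIC energy range:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
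\hline
run $k$ & $E_e$/GeV & $E_p$/GeV & luminosity ${\cal L}_k$ & $Q^2$/GeV$^2$\\
\hline
1 & 5 & 100 & ${\cal L}/3$ & 20--316\\
2 & 10 & 200 & $2{\cal L}/3$ & 80--1265\\
\hline
\end{tabular}
\end{center}
The data are divided into six slices of $\tau$, at five per decade as in \cite{cerci,mnw}. They cover $0.01<y<0.8$. All cuts are made in scaled variables. A suitable reconstruction is a variant of the $\Sigma$ method \cite{sigma},
\begin{equation}
x'=X\cot^2\frac{\theta_e}{2}\,\frac{(E-p_z)_e}{(E-p_z)_h},\qquad
y'=\frac{(E-p_z)_h}{(E-p_z)_e+(E-p_z)_h},
\label{rec}
\end{equation}
in which errors of the two energy scales multiply $x'$ by a constant.

The central assumption is the following.
\begin{quote}
(S) The probability that an event with given $(x,y)$ is accepted and reconstructed at $(x',y')$ is the same in both runs.
\end{quote}
This probability need not be known. By eq.~(\ref{kin}), (S) allows efficiencies, energy scale factors, angular offsets and relative resolutions with any dependence on the angles. It does not cover a non-linear response, an energy-dependent relative resolution, or changes with time. These are treated in section 4.3.

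The error sources taken into account are:
\begin{itemize}
\item Two unknown luminosities.
\item Electron and hadron energy scale errors common to both runs, as for the proton data of \cite{bkp}.
\item A local error $u$ on the rate in each bin. Its size is 1.9\%, as in the EIC forecasts, or 0.5\%. It is independent from bin to bin but, following (S), common to the two runs. The EIC forecasts take it to be independent between runs also. This is the essential difference between the two error models.
\item An error of 0.3\% on the $Q^2$ scale, which covers an error of 1~mrad in $\theta_e$.
\item The statistical error, for a resolution $\sigma_x$ in $\ln x$ of 10\% or 20\%.
\end{itemize}
Radiative, electroweak, target mass and heavy quark mass corrections are taken to be applied. So is the correction for $F_L$, which is below $10^{-3}$ in the relevant region.

\section{Analysis Procedure}

\subsection{QCD Model}

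Define $M_N=\int_0^1dx\,x^{N-2}F_2$, $a=\alpha_s/4\pi$ and $t=\ln Q^2$, and let a dot denote $d/dt$. Let $q_N$, $\Sigma_N$ and $G_N$ be the moments of the charge-weighted quark sum, the singlet and the gluon. At leading twist and through NNLO,
\begin{align}
M_N&=C_{ns}\,q_N+\langle e^2\rangle\,(C_{ps}\Sigma_N+C_gG_N),\nonumber\\
\dot q_N&=-\gamma_{ns}\,q_N-\langle e^2\rangle\,(\gamma_{ps}\Sigma_N+\gamma_{qg}G_N).
\end{align}
Differentiate the first line, use the singlet evolution equations, and eliminate $q_N$. This gives
\begin{equation}
\frac{d\ln M_N}{dt}=-K_N+h_g\frac{G_N}{M_N}+h_q\frac{\Sigma_N}{M_N},\qquad
K_N=\gamma_{ns}-\frac{\dot C_{ns}}{C_{ns}} .
\label{evol}
\end{equation}
The coefficients $h_g$ and $h_q$ are given in section 5. For $N=8$, the value used below, these two terms are less than 1\% of $K_N$. The quantity to be measured,
\begin{equation}
U(Q^2)=\ln\frac{M_N(\lambda^2Q^2)}{M_N(Q^2)}\simeq-\int_t^{t+\ln\lambda^2}K_N\,dt',
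\end{equation}
therefore depends essentially on $\alpha_s$ alone.

Write $\gamma_{ns}=\gamma_0a+\gamma_1a^2+\gamma_2a^3$ and $C_{ns}=1+c_1a+c_2a^2$. Then
\begin{equation}
K_N=\gamma_0a+(\gamma_1+\beta_0c_1)\,a^2+\left[\gamma_2+\beta_1c_1+\beta_0(2c_2-c_1^2)\right]a^3 .
\end{equation}
For five flavours $\beta_0=23/3$ and $\beta_1=116/3$. The moments of \cite{mom} give
\begin{align}
K_6&=9.003\,a+150.6\,a^2+2254\,a^3,\nonumber\\
K_8&=10.458\,a+192.1\,a^2+3393\,a^3,\label{K}\\
K_{10}&=11.597\,a+227.5\,a^2+4463\,a^3.\nonumber
\end{align}

The coupling depends only on $Q^2/\Lambda^2$, so a change of $\ln\Lambda^2$ is a shift of $t$. The sensitivity to $\alpha_s$ is thus
\begin{equation}
B\equiv-\frac{\partial U}{\partial\alpha_s(M_Z^2)}=\frac{K_N(Q^2)-K_N(\lambda^2Q^2)}{b},\qquad
b=\frac{d\alpha_s(M_Z^2)}{d\ln\Lambda^2}=0.0089,
\label{B}
\end{equation}
for $\alpha_s(M_Z^2)=0.118$. For the same reason an error $\delta t$ of the $Q^2$ scale shifts $\alpha_s$ by $b\,\delta t$. This amounts to $0.27\times10^{-4}$ for $\delta t=0.3\%$.

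\subsection{Definition of the Double Ratio}

Each event of a slice receives a weight $\omega(x',y')$, the same function in both runs. Let $W(x,\tau)$ be the mean weight of an event with given true kinematics, counting lost events as zero. By (S), $W$ is the same in both runs. Define $\epsilon$ by
\begin{equation}
\frac{Y_+}{2\tau}\,W(x,\tau)=x^{N-1}\epsilon(x,\tau),\qquad Y_+=1+(1-y)^2 .
\end{equation}
The weights are chosen to make $\epsilon$ independent of $x$ for the nominal detector, which means essentially $\omega\propto x'^{\,N-1}/Y_+$. The true $\epsilon$ is unknown.

From $d^2\sigma/dx\,dQ^2=2\pi\alpha^2Y_+F_2/(xQ^4)$, the expected sum of weights in run $k$ is
\begin{equation}
S_k=4\pi\alpha^2\,\frac{{\cal L}_k}{s_k}\int\frac{d\tau}{\tau}\,M_N(s_k\tau)\,\langle\epsilon\rangle_k .
\label{S}
\end{equation}
Here $\langle\cdot\rangle_k$ is the average over $\ln x$ with the probability density
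\begin{equation}
p_k=x^{N-1}F_2(x,s_k\tau)/M_N(s_k\tau).
\end{equation}

The factor ${\cal L}_k/s_k$ is obtained from the elastic process $ep\to e\gamma p$ at wide angles. When the $e\gamma$ mass squared $\hat s=xs$ is large compared with the momentum transfer at the proton, its cross section is
\begin{equation}
d\sigma=\gamma_{el}(x)\,dx\;\frac{2\pi\alpha^2}{xs}\left[1-y+\frac{1}{1-y}\right]dy .
\label{compton}
\end{equation}
The elastic photon density $\gamma_{el}$ is an integral over the squared proton form factors \cite{gamma}. This integral converges at large momentum transfer. Hence $\gamma_{el}$, unlike the parton densities, has no logarithmic scale dependence.

The electron and the photon obey eq.~(\ref{kin}), with the photon in place of the parton. Under (S) the accepted Compton count is therefore $C_k=c\,{\cal L}_k/s_k$, with the same constant $c$ in both runs. Neither the form factors nor the acceptance are needed to this accuracy. Dividing eq.~(\ref{S}) by $C_k$ gives the main relation,
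\begin{equation}
R\equiv\frac{S_2/C_2}{S_1/C_1}=\overline{\exp(U+\Delta)},\qquad
\Delta=\ln\langle\epsilon\rangle_2-\ln\langle\epsilon\rangle_1 .
\label{R}
\end{equation}
The bar is the average over $\ln\tau$ in the slice, with the positive weight $M_N(s_1\tau)\langle\epsilon\rangle_1$. Since $U$ is nearly linear in $\ln\tau$ within a slice, an error in this weight acts as a small error of the $Q^2$ scale. The luminosities have dropped out, and all other detector dependence is contained in $\Delta$.

\subsection{Systematic Error Evaluation}

{\it Errors which cancel.} If $\epsilon$ depends on $\tau$ only, then $\Delta=0$, whatever the shape of $F_2$ and the order of perturbation theory. This includes any efficiency depending on $\tau$.

It also includes any error of the $x$ scale or of the resolution for which the joint distribution of $x'/x$ and $\tau'/\tau$ does not depend on $x$. Indeed, the mean of $x'^{\,N-1}$ in the slice is then $x^{N-1}$ times a function of $\tau$. The distribution may be non-Gaussian and may vary arbitrarily with $\tau$. By eq.~(\ref{rec}) the two energy scale errors are of this kind, apart from terms of order $y$ times the error. Those terms are counted among the local errors.

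{\it Local errors.} For a general $\epsilon$, define
\begin{equation}
T=\frac12\int d\ln x\,|p_2-p_1| .
\end{equation}
The positive and the negative part of $p_2-p_1$ each have integral $T$. Therefore $|\langle\epsilon\rangle_2-\langle\epsilon\rangle_1|\le(\epsilon_{max}-\epsilon_{min})\,T$, and
\begin{equation}
|\Delta|\le T\,\frac{\epsilon_{max}-\epsilon_{min}}{\epsilon_{min}} .
\end{equation}
A local error thus enters only in proportion to the change of shape of $F_2$ between the runs.

Now let $\epsilon\propto1+e_i$ in bin $i$ of $x$, with r.m.s.\ $u$, and let $d_i$ be the integral of $p_2-p_1$ over that bin. To first order $\Delta=\sum_ie_id_i$. Since $|d_i|\le T$ and $\sum_i|d_i|\le2T$, one has $\sum_id_i^2\le2T^2$. Hence
\begin{equation}
\delta\Delta\le\sqrt2\,Tu\quad\mbox{for independent bins},\qquad
\delta\Delta\le2\,Tu\quad\mbox{for any correlation}.
\label{loc}
\end{equation}
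Both bounds hold for any binning.

{\it Size of $T$.} Neglecting the small gluon term, evolution has the form
\[
F_2(x,\lambda^2Q^2)=\int_x^1dz\,V(z)\,F_2(x/z,Q^2).
\]
Thus $p_2$ is $p_1$ displaced in $\ln x$ by $\ln z$, where $z$ has the normalised distribution $e^{-U}z^{N-1}V(z)$. The mean of $\ln(1/z)$ is $m=-\partial U/\partial N$.

A displacement by $v$ changes $p_1$ in the $L^1$ norm by at most $|v|\int d\ln x\,|dp_1/d\ln x|$. For a density with a single maximum this equals $2|v|\max p_1$. For $V\ge0$ it follows that
\begin{equation}
T\le m\,\max p_1 .
\label{T}
\end{equation}
The kernel is non-negative at leading order. For the numerical estimate, eq.~(\ref{T}) is used with the larger NNLO value $m=\int K'\,dt$, where $K'=(K_{10}-K_6)/4$ approximates $\partial K_N/\partial N$.

\subsection{Statistical Error}

A slice centred at $Q^2$ in run 1 contains $\nu_kF_2$ events per unit of $\ln x$, where
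\begin{equation}
\nu_1=4\pi\alpha^2\,\eta\,{\cal L}_1\,\frac{10^{0.1}-10^{-0.1}}{Q^2},\qquad
\nu_2=\frac{{\cal L}_2}{\lambda^2{\cal L}_1}\,\nu_1 .
\end{equation}
Here $4\pi\alpha^2=2.606\times10^8$~fb\,GeV$^2$, and $\eta=0.8$ allows for $Y_+/2$ and for event losses. The variance of a weighted Poisson sum is the expected sum of the squared weights. For a Gaussian resolution in $\ln x$ this gives
\begin{equation}
{\rm Var}\ln S_k=\frac{1}{\nu_k}\,\frac{M_{2N-1}}{M_N^2}\;e^{(N-1)^2\sigma_x^2}.
\end{equation}
The variances from both $S_k$ and $C_k$ are proportional to $1/{\cal L}_1+\lambda^2/{\cal L}_2$. At fixed total luminosity this is smallest for ${\cal L}_2=\lambda{\cal L}_1$, where it equals $(1+\lambda)^2/{\cal L}=9/{\cal L}$.

\section{Results on $\alpha_s$}

\subsection{Numerical Input}

The shape of $F_2$ is needed only to estimate the errors. The rough large $x$ form $F_2=(1-x)^4$ is used, which lies somewhat below the data \cite{bcdms} at the lowest $Q^2$. For $N=8$ it gives
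\[
M_8=1/2310,\qquad M_{15}=1/42840,\qquad \max p_1=1.707\ \mbox{ at }\ x=7/11 .
\]
The cut $y<0.8$ removes at most 0.2\% of $M_8$ and is a known part of $\epsilon$. With $\sigma_x=10\%$, the errors of one slice are
\begin{equation}
\delta U_{stat}^2=1.89\times10^{-5}\;\frac{Q^2/{\rm GeV}^2}{{\cal L}/{\rm fb}^{-1}},\qquad
\delta U_{loc}=2.41\,m\,u .
\label{slice}
\end{equation}

In the first slice $\delta U_{loc}=0.056\,u$. The fractions of $M_8$ in the three highest $x$ bins are $f_i=0.38$, 0.52 and 0.09. If the two moments were measured in different detector regions, the error would be $(2\sum_if_i^2)^{1/2}u=0.92\,u$. Scaling the beams thus gains a factor of 16.

Compton events are taken from $0.005<x<0.05$ and $0.7<y<0.9$. At such large $y$ the background from deeply virtual Compton scattering is small. For a dipole form factor,
\[
x\gamma_{el}\simeq\frac{\alpha}{\pi}\left[\ln\frac{0.71~{\rm GeV}^2}{x^2M_p^2}-\frac{17}{6}\right]=0.014
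\]
at the typical value $x=0.01$. In run 1, $\hat s$ ranges from 10 to 100~GeV$^2$, and the $y$ integral in eq.~(\ref{compton}) is 1.14. The cross section is therefore 0.19~nb, or $\sigma_C=0.15$~nb after losses of 20\%. The Compton statistics contribute an error $3/\sqrt{\sigma_C{\cal L}}$ to $\ln R$, common to all slices. This is $4.8\times10^{-4}$ for 260~fb$^{-1}$.

Table~\ref{t1} lists the remaining input. Since $\lambda^2\simeq10^{3/5}$, each row is paired with the row three places below it. The integrals $m$ and $H=\int h_g\,dt$ are evaluated with the trapezoidal rule.

\begin{table}[ht]
\centering
\begin{tabular}{|r|cccc|ccc|rr|}
\hline
$Q^2$ & $\alpha_s$ & $K_8$ & $K'$ & $h_g$ & $B$ & $m$ & $H$ & stat & loc\\
\hline
25 & .2129 & .2488 & .0192 & .0128 & 5.86 & .0234 & .0152 & 2.30 & 1.83\\
40 & .1998 & .2285 & .0174 & .0113 & 5.03 & .0214 & .0136 & 3.38 & 1.95\\
63 & .1884 & .2114 & .0159 & .0101 & 4.36 & .0197 & .0123 & 4.91 & 2.07\\
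100 & .1782 & .1966 & .0146 & .0091 & 3.82 & .0183 & .0111 & 7.05 & 2.19\\
158 & .1691 & .1838 & .0136 & .0083 & 3.37 & .0170 & .0102 & 10.1 & 2.31\\
251 & .1609 & .1725 & .0126 & .0076 & 3.00 & .0159 & .0094 & 14.2 & 2.43\\
398 & .1535 & .1626 & .0118 & .0070 & & & & & \\
631 & .1468 & .1538 & .0111 & .0065 & & & & & \\
1000 & .1406 & .1458 & .0104 & .0060 & & & & & \\
\hline
\end{tabular}
\caption{\sf Input to the error calculation, with $Q^2$ in GeV$^2$. The last two columns are the errors $\delta U/B$ on $\alpha_s(M_Z^2)$ from a single slice, in units of $10^{-4}$, for ${\cal L}=260$~fb$^{-1}$, $\sigma_x=10\%$ and $u=1.9\%$.}
\label{t1}
\end{table}

\subsection{Error of $\alpha_s$}

The values of $\alpha_s$ from the slices $j$ are averaged with normalised weights $w_j\propto1/({\rm stat}_j^2+{\rm loc}_j^2)$. An error common to all $\ln R_j$ is then multiplied by $\sum_jw_j/B_j$.

For ${\cal L}=260$~fb$^{-1}$ and $u=1.9\%$ the weights are 0.46, 0.26, 0.14, 0.07, 0.04 and 0.02, and $\sum_jw_j/B_j=0.20$. In units of $10^{-4}$, the slice errors combine to 2.00. The Compton statistics add 0.96, the gluon 0.81 (section 5) and the $Q^2$ scale 0.27. The sum in quadrature is
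\begin{equation}
\Delta\alpha_s(M_Z^2)=0.00024 .
\end{equation}
This is about half of the 0.0004--0.00049 found in \cite{cerci,mnw} for the same luminosity and the same size of local errors. It is also slightly below the forecast for all four colliders combined.

The result does not rest on the independence of the bins. With the least favourable correlation within and between the slices, eq.~(\ref{loc}) raises the local error from 1.1 to 2.8 in these units, and the total to 0.00035.

\begin{table}[ht]
\centering
\begin{tabular}{|rccc|ccc|cc|}
\hline
${\cal L}$/fb$^{-1}$ & $u$ & $\sigma_x$ & $Q_c^2$/GeV$^2$ & stat & loc & gluon & total & with $\kappa$\\
\hline
260 & 1.9\% & 10\% & 20 & 2.0 & 1.1 & 0.8 & {\bf 2.4} & 2.6\\
260 & 0.5\% & 10\% & 20 & 1.9 & 0.3 & 0.8 & 2.1 & 2.3\\
1000 & 1.9\% & 10\% & 20 & 1.1 & 1.0 & 0.8 & 1.7 & 2.0\\
1000 & 0.5\% & 10\% & 20 & 1.0 & 0.3 & 0.8 & {\bf 1.3} & 1.7\\
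\hline
260 & 1.9\% & 20\% & 20 & 3.6 & 1.1 & 0.8 & 3.9 & 4.0\\
1000 & 0.5\% & 20\% & 20 & 1.9 & 0.3 & 0.8 & 2.1 & 2.3\\
\hline
260 & 1.9\% & 10\% & 50 & 3.8 & 1.3 & 0.9 & 4.1 & 4.3\\
1000 & 0.5\% & 10\% & 50 & 1.9 & 0.3 & 0.9 & 2.2 & 2.5\\
\hline
\end{tabular}
\caption{\sf Errors on $\alpha_s(M_Z^2)$ in units of $10^{-4}$. $Q_c^2$ is the lowest $Q^2$ used. The statistical error includes the Compton sample, and the total includes the $Q^2$ scale. The last column adds a non-scaling error $\kappa=5\times10^{-4}$, see section 4.3.}
\label{t2}
\end{table}

Table~\ref{t2} shows other choices. Unlike in the EIC fits, statistics give the largest contribution, so more luminosity helps. With 1~ab$^{-1}$, the amount assumed for the LHeC, the error is 0.00017 even for local errors of 1.9\%. For $u=0.5\%$ it is 0.00013, equal to the LHeC forecast from jets. Doubling the resolution or raising the cut to 50~GeV$^2$ brings the errors back to about the best published inclusive values.

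\subsection{Departures from Scaling}

No detector satisfies (S) exactly. In addition, the radiative corrections, the hadronic final state, and the recoil corrections and backgrounds of the Compton sample all change between the runs. These changes have to be calculated or calibrated. Their errors are not suppressed, and they limit the gain as follows.
\begin{itemize}
\item An error $\kappa$ common to all $\ln R_j$ contributes $0.20\,\kappa$ to $\Delta\alpha_s$. The first row of table~\ref{t2} stays below 0.0004 for $\kappa<1.6\times10^{-3}$. The fourth row stays below 0.00022 for $\kappa<0.9\times10^{-3}$.
\item A difference $\delta$ between the $x$ scales of the two runs gives $\kappa=(N-1)\,\delta=7\delta$. The two limits above thus correspond to relative calibrations of $2\times10^{-4}$ and $1\times10^{-4}$.
\item An error $u'$ per bin which is independent between the runs contributes
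\[
0.92\,u'\Big(\sum_jw_j^2/B_j^2\Big)^{1/2}=0.095\,u' .
\]
The first row stays below 0.0004 for $u'<0.3\%$.
\end{itemize}
These requirements are severe. The 1.9\% of the EIC forecasts consists of radiative corrections, migrations, efficiencies and backgrounds \cite{epic}. Most of it has to be common to the two runs, or the method brings no gain. Whether this can be achieved is a question for a detector study and is not settled here.

\subsection{Theoretical Errors}

Missing higher orders and power corrections are left out of table~\ref{t2}, as they are in the inclusive forecasts quoted above. At present they are expected to exceed the experimental error.

The $a^3$ term of $K_8$ alone moves $\alpha_s$ by about 0.003. An analysis should therefore use the next order, for which the non-singlet $N=8$ input is known \cite{mom,four}.

A factor $1+D/Q^2$ in $M_8$ shifts $\alpha_s$ by
\[
\frac34\,D\sum_j\frac{w_j}{B_jQ_j^2}=0.004\,D/{\rm GeV}^2 .
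\]
The moment also extends into the region $W^2<10$~GeV$^2$, which the EIC fits exclude. That region carries about 10\% of the weight for $Q_c^2=20$~GeV$^2$ and less than 1\% for 50~GeV$^2$.

\section{Influence of the Gluon Distribution}

With $C_q=C_{ns}+C_{ps}$, the differentiation leading to eq.~(\ref{evol}) gives
\begin{equation}
h_g=\langle e^2\rangle\left[-C_q\gamma_{qg}+\dot C_g+C_g\,(K_N-\gamma_{gg})\right].
\end{equation}
For $N=8$ and five flavours the input is \cite{mom}
\begin{align*}
\gamma_{qg}/n_f&=-0.2056\,a+3.244\,a^2+39.89\,a^3, & \gamma_{gg}&=24.60\,a+96.13\,a^2,\\
C_g/n_f&=-0.6441\,a-23.18\,a^2, & C_q&=1+15.53\,a+283.1\,a^2,
\end{align*}
together with $n_f\langle e^2\rangle=11/9$. The result is
\begin{equation}
h_g=\frac{11}{9}\left(0.2056\,a+14.0\,a^2+614\,a^3\right).
\end{equation}
The singlet coefficient begins only at second order,
\[
h_q=-\langle e^2\rangle(\gamma_{ps}+C_g\gamma_{gq})+O(a^3)=-0.30\,a^2+O(a^3).
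\]
It multiplies $\Sigma_8/M_8\simeq2.5$, which is fixed to a few per cent by $u$ quark dominance. Its uncertainty is negligible.

The only parton input that matters is thus $\rho=G_8/M_8$, which probes the gluon near $x=0.5$. A typical shape $xg\simeq2.3\,(1-x)^7$ gives $G_8\simeq10^{-4}$, and hence $\rho\simeq0.15$--0.2. Its effect on the coupling is
\begin{equation}
\delta\alpha_s=\delta\rho\,\sum_jw_j\,\frac{H_j}{B_j}=0.0027\,\delta\rho .
\end{equation}
Omitting the gluon altogether would shift $\alpha_s$ by only about 0.0005. Table~\ref{t2} assumes $\delta\rho=0.03$, an uncertainty of 15--20\%, fully correlated in $Q^2$.

The weak dependence on the gluon also means that this measurement does not determine it. No improvement of the forecasts for $xg$ in \cite{bkp,mnw} is claimed.

\section{Summary}

Two runs with proportional beam energies turn the evolution of a moment of $F_2$ into the double ratio of eq.~(\ref{R}). The luminosities and the global calibrations cancel in it, and local errors are bounded by eq.~(\ref{loc}). The estimated experimental error on $\alpha_s(M_Z^2)$ is 0.00024 with 260~fb$^{-1}$ and local errors of 1.9\%. It is 0.00013 with 1~ab$^{-1}$ and local errors of 0.5\%. These values are four and seven times smaller than the HERA expectation of \cite{bkp}. Each is lower, by a factor of about 1.7, than the best inclusive forecast for the same luminosity. They require that
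\begin{itemize}
\item the response in scaled variables is common to both runs, within the tolerances of section 4.3,
\item $x$ is resolved to about 10\% down to $Q^2=20$~GeV$^2$,
\item and the eighth moment of the gluon is known to 15--20\%.
\end{itemize}
No fixed target $F_2$ data are fitted, and the shapes of the systematic errors need not be known. To make full use of this accuracy, the higher order and power corrections to a single quantity, the eighth moment of $F_2$, have to be controlled at the same level.

\end{document}
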